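\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Parity}{\mathsf{Parity}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\weak}{{\downarrow}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\lose}{\mathsf{lose}}
\newcommand{\act}[1]{\mathit{#1}}
\newcommand{\loc}[1]{\mathsf{#1}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\title{What is Decidable about POMDPs with Few Hidden States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study partially observable Markov decision processes (POMDPs) with parity
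and long-run average objectives. Almost-sure and positive winning are decidable
under finite-memory strategies. The same questions for arbitrary strategies are
undecidable, as are limit-sure winning and approximation of the value.
We determine exactly how much hidden information this undecidability requires.
The \emph{width} of a POMDP is the largest number of states that share an
observation. For width two, with no other restriction on the model, we decide
almost-sure, positive and limit-sure winning under arbitrary strategies in
polynomial time, and we compute the parity value and the long-run average value
to any precision. For width three we show that every one of these problems is
undecidable.
\end{abstract}

\section{Introduction}

\noindent{\bf POMDPs and their width.}
In a POMDP a controller steers a finite probabilistic system, and sees only an
observation of the current state. The \emph{width} is the largest number of
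states with the same observation, so width one means perfect observation.
Width measures the hidden part of a model and ignores the visible part.
A robot that knows its position, but senses the status of one door unreliably,
has width two however large its map is. The same holds for a transmitter with
a visible queue and a channel that switches unobserved between good and bad.
The split into visible and hidden variables is standard in
planning~\cite{OPHL10}.

\para{Qualitative and quantitative analysis.}
We consider parity objectives, which express all $\omega$-regular
specifications, and long-run average rewards. The qualitative problems ask
whether a parity objective can be met with probability~1 (\emph{almost-sure}
winning), with positive probability (\emph{positive} winning), or with
probability arbitrarily close to~1 (\emph{limit-sure} winning). The
quantitative problem is to approximate the \emph{value}, that is, the supremum
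of the winning probability or of the expected reward.

\para{Previous results.}
In general, almost-sure and positive winning are undecidable~\cite{BGB12},
limit-sure winning is undecidable~\cite{GO10}, and the value cannot be
approximated~\cite{CL89,MHC03}. Chatterjee, Chmel\'ik and Tracol~\cite{CCT}
showed that almost-sure and positive winning become EXPTIME-complete when the
controller has finite memory. That restriction does not help with the other
two problems.

Later work restricts the dynamics. Decidability results are known for leaktight
automata~\cite{FGKO15}, for POMDPs that keep revealing their
state~\cite{Rev25,ACLS25,ACL26}, and for POMDPs whose hidden part never
changes~\cite{RS14,CDRS25}. Two results are closest to ours.
Raskin and Sankur~\cite{RS14} treat one hidden bit that is \emph{constant},
with polynomial-time qualitative algorithms and an approximation algorithm.
Fijalkow, Ghosh, Kniazev, P\'erez and Vandenhove~\cite{FGKPV26} approximate
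the reachability value of \emph{posterior-deterministic} POMDPs, in which a
known state remains known. In both models uncertainty is never created anew,
whereas the undecidability proofs recreate it again and again.
On the negative side, Rote~\cite{Rote} shows that the exact threshold problem
is undecidable for probabilistic automata with seven states. As far as we know,
the least width that causes undecidability was not known for any of the four
problems above.

\para{Our contributions.}
We show that the boundary lies between width two and width three for all of
them (Table~\ref{tab}).
\begin{enumerate}
\item \emph{(Qualitative analysis).} For width two, almost-sure, positive and
limit-sure winning for parity objectives are decidable in polynomial time
(Theorem~\ref{thm:qual}). Strategies may use infinite memory, and priorities
may depend on the hidden state.
\item \emph{(Quantitative analysis).} For width two, the parity value, the
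finite-memory parity value and the long-run average value are computable to any
precision (Theorem~\ref{thm:quant}). For reachability, the same algorithm works
at any width if the transition matrices have rank at most two. It also works
for posterior-deterministic POMDPs, which gives a short new proof of the main
theorem of~\cite{FGKPV26}.
\item \emph{(Undecidability).} For width three all these problems are
undecidable, even for objectives that depend only on the observations
(Theorem~\ref{thm:undec}).
\end{enumerate}

\smallskip\noindent{\em Technical contributions.}
The qualitative algorithm attaches a promise to each possible state, in the
spirit of the recurrence annotations of~\cite{CCT}. A promise may be dropped
when a cycle makes its state negligible. We prove that in width two only two
kinds of cycle need to be considered.

For the quantitative problem, the difficulty is to bound the value from above.
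We certify upper bounds by invariant polytopes of the $\alpha$-vectors
of~\cite{SS73}, and prove by a maximum principle that these certificates are
complete. The cutting step in that proof resembles the deflation of end
components in finite games~\cite{KKKW18}.

The undecidability proof uses a weak equality test and many restarts, as
in~\cite{Fre81,CL89}. To manage with three hidden states, it stores both
counters of a machine in one likelihood ratio and tests them on visible side
branches. An advance payment prevents the controller from simply waiting for
a run in which no test occurs.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Width two & Width three & Any width\\
\hline\hline
Almost-sure, positive parity & {\bf PTIME} & {\bf Undec.} & Undec.~\cite{BGB12}\\
Limit-sure parity & {\bf PTIME} & {\bf Undec.} & Undec.~\cite{GO10}\\
Limit-sure parity, finite memory & {\bf Decidable} & {\bf Undec.} & Undec.~\cite{GO10}\\
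Parity value, finite or infinite memory & {\bf Computable} & {\bf Inapprox.} & Inapprox.~\cite{MHC03}\\
Long-run average value & {\bf Computable} & {\bf Inapprox.} & Inapprox.~\cite{MHC03}\\
\hline
\end{tabular}
\caption{Decidability by width. Bold entries are proved here.}\label{tab}
\end{table}

\section{Definitions}

\begin{definition}[POMDP and width]
A \emph{POMDP} is a tuple $G=(S,A,\delta,\Obs,\gamma,s_0)$ with finite sets
$S$, $A$ and $\Obs$ of states, actions and observations, a rational
distribution $\delta(s,a)$ on $S$ for all $s$ and $a$, a surjective map
$\gamma:S\to\Obs$, and an initial state $s_0$. The sets $S_o=\gamma^{-1}(o)$
are its \emph{classes}, and its \emph{width} is $\max_o|S_o|$.
\end{definition}

A model with $k$ hidden states, any visible component and random signals has
width $k$ once the last signal is stored in the state. A product with a
deterministic automaton that reads actions and observations preserves the
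width. We write $\pi$ for the least positive transition probability.

\para{Strategies and matrices.}
A \emph{history} is a word over $A\times\Obs$. A \emph{strategy} chooses the
next action from the history and private random bits. It is \emph{pure} if it
uses no random bits, and \emph{finite-memory} if a finite probabilistic
transducer implements it. We write $\Prb_s^\sigma$ for the law of the play from
$s$ under $\sigma$. For pure $\sigma$, the strategy $\sigma[w]$ maps $w'$ to
$\sigma(ww')$.

Let $M_{a,o}(s,s')$ be $\delta(s,a)(s')$ if $s'\in S_o$, and $0$ otherwise.
Let $M_w$ be the product of these matrices along $w$. If $w$ is consistent with
a pure strategy, then $M_w(s,s')$ is the probability, from $s$, of seeing $w$
and ending in $s'$. A \emph{block} is the restriction of some $M_{a,o}$ to the
rows of one class.

\para{Objectives and values.}
Given priorities $p:S\to\mathbb N$, the objective $\Parity$ is the set of plays
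whose least infinitely recurring priority is even. Reachability of an absorbing
target is a special case. The \emph{parity value} is
$\sup_\sigma\Prb^\sigma_{s_0}(\Parity)$, and the \emph{finite-memory parity
value} is the same supremum over finite-memory strategies. The POMDP is
\emph{almost-sure winning} if some strategy achieves probability~1,
\emph{positive winning} if the value is positive, and \emph{limit-sure winning}
if the value is~1.

Given rational rewards in $[0,1]$ on $S\times A$, the \emph{long-run average
value} is the supremum of the expected $\liminf$ of the average rewards.
A value is \emph{computable} on a class of POMDPs if an algorithm, given $G$ in
the class and a rational $\varepsilon>0$, returns it up to an error
$\varepsilon$.

Besides L\'evy's zero--one law and the conditional Borel--Cantelli lemma, we
use the following results.

\begin{theorem}[Known results]\label{thm:known}
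\leavevmode
\begin{enumerate}
\item Every strategy is a mixture of pure strategies, obtained by fixing its
random bits~\cite{CDGH10}.
\item Given $U\subseteq S_o$, it is decidable whether one finite-memory
strategy wins $\Parity$ almost surely from all states of $U$~\cite{CCT}.
\item For every initial distribution, the optimal expected average of the first
$n$ rewards converges to the long-run average value~\cite{RSV02,VZ16}. Pure
finite-memory strategies come arbitrarily close to this value~\cite{CSZ22}.
\item The first-order theory of the real field is decidable~\cite{Tar51}.
\item It is undecidable whether a deterministic two-counter machine, started
with both counters zero, halts~\cite{Min67}.
\end{enumerate}
\end{theorem}

\section{Qualitative Analysis for Width Two}\label{sec:qual}

In this section $G$ has width at most two. We first show by an example that the
subset construction does not suffice. We then define a greatest fixed point and
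prove that it is sound and complete.

\begin{example}\label{ex}
This is a variant of a gadget from~\cite{BGB12,GO10}. From $s_0$ every action
leads to $x$ or $\bar x$, each with probability $1/2$. These two states share an
observation. Action $\act{wait}$ keeps $\bar x$ in place with probability
$\alpha$ and keeps $x$ in place with probability $\beta$, where
$0<\alpha,\beta<1$. Otherwise it returns to $s_0$. Action $\act{go}$ leads from
$\bar x$ to $\win$ and from $x$ to $\lose$.

After $n$ waits without a return, the odds for $\bar x$ are $(\alpha/\beta)^n$.
So the value of reaching $\win$ is $1$ if $\alpha>\beta$, and $1/2$ otherwise.
Now let $\win$ and $\lose$ return to $s_0$. Give them priorities $2$ and $1$,
and give all other states priority $3$. If $\alpha>\beta$, then waiting ever
longer wins almost surely, while every finite-memory strategy wins with
probability $0$.
\end{example}

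\subsection{Claims and the progress graph}

We treat the \emph{almost-sure mode} and the \emph{limit-sure mode} together.

\para{Labels.}
A \emph{label} is $\bot$, $*$, or an even priority $k$ occurring in $G$. Labels
are ordered by $\bot<*<k$, and distinct numbers are incomparable. Each label
$\ell$ stands for an event $E_\ell$. The event $E_\bot$ contains all plays,
$E_*=\Parity$, and $E_k$ contains the plays that never see a priority below $k$
and see $k$ infinitely often. If a play is in $E_\ell$, then so are its
suffixes. Put $\err(\sigma,s,\ell)=1-\Prb_s^\sigma(E_\ell)$.

The \emph{tracked} labels are those for which a small error is allowed. In the
almost-sure mode these are the numbers. In the limit-sure mode they are the
numbers and $*$.

\begin{definition}[Claims]
A \emph{claim} $C$ assigns labels to the states of one class, with
$p(s)\ge C(s)$ whenever $C(s)$ is a number. A state is \emph{active} if its
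label is not $\bot$. A strategy $\sigma$ \emph{$\eta$-realizes} $C$ if
$\err(\sigma,s,C(s))\le\eta$ for all $s$ in the class and, in the almost-sure
mode, $\Prb_s^\sigma(\Parity)=1$ for all active $s$. The claim is \emph{valid}
if it can be $\eta$-realized for every $\eta>0$.
\end{definition}

Let $\Val$ be the family of valid claims. It is downward closed. Pure
strategies suffice for validity: by Theorem~\ref{thm:known}(1), if $\sigma$
$\eta$-realizes $C$, then one of its pure components $2\eta$-realizes $C$.
There are finitely many claims, so we can fix $\eta_0\in(0,1/2)$ such that
\emph{every claim that can be $\eta_0$-realized is valid}. The algorithm will
not need to know $\eta_0$.

\para{Operations on claims.}
\begin{itemize}
\item \emph{(Update).} The claim $C\cdot(a,o)$ gives each $s'\in S_o$ the
greatest label among its predecessors, that is, the states $s$ in the class of
$C$ with $M_{a,o}(s,s')>0$. A state without predecessors gets $\bot$. The update
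is undefined if some state has predecessors with two different numbers, or if
the result is not a claim.
\item \emph{(Weakening).} If $C(x)$ is tracked, then $C\weak x$ replaces it by
$*$ in the almost-sure mode and by $\bot$ in the limit-sure mode.
\item \emph{(Upgrade).} If $C(s)=*$, then $C[s\mapsto k]$ replaces it by the
number $k$.
\end{itemize}
Fix a family $\F$ of claims. An action $a$ is \emph{safe} at $C\in\F$ if
$C\cdot(a,o)$ is defined and belongs to $\F$ for every $o$. A history $w$ is
safe from $C$ if each of its actions is safe at the claim reached so far, and
then $C\cdot w$ denotes the final claim. In a class with two states we write
$\bar x$ for the state other than $x$.

\begin{definition}[Pump graph]
The nodes are the pairs $(C,x)$ where $C\in\F$ is a claim on two states and
$C(x)$ is tracked. There is an edge from $(C,x)$ to $(C',x')$ with letter
$(a,o)$ if $a$ is safe at $C$, $C'=C\cdot(a,o)$, and $M=M_{a,o}$ satisfies
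\[
M(x,x')>0,\qquad M(\bar x,\bar x')>0,\qquad M(\bar x,x')=0 .
\]
The edge has \emph{weight} $M(\bar x,\bar x')/M(x,x')$, and it \emph{leaks} if
$M(x,\bar x')>0$. The weight of a walk is the product of its edge weights.
\end{definition}

\begin{definition}[Progress graph]
The nodes are the pairs $(C,s)$ with $C\in\F$ and $s$ active in $C$. The
following edges are present whenever both ends are nodes.
\begin{itemize}
\item \emph{(Step).} $(C,s)\to(C\cdot(a,o),s')$ if $a$ is safe at $C$ and
$M_{a,o}(s,s')>0$.
\item \emph{(Upgrade).} $(C,s)\to(C[s\mapsto k],s)$ if $C(s)=*$.
\item \emph{(Strict pump).} $(C,\bar x)\to(C\weak x,\bar x)$ if the pump graph
has a closed walk through $(C,x)$ of weight greater than $1$.
\item \emph{(Leaking pump).} $(C,x)\to(C\weak x,\bar x)$ if the pump graph has
a closed walk through $(C,x)$ of weight at least $1$ that contains a leaking
edge.
\end{itemize}
A node $(C,s)$ is a \emph{goal} if $C(s)=p(s)$. The family $\F$ is
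\emph{self-supporting} if each of its claims has a safe action and a goal is
reachable from every node of its progress graph.
\end{definition}

\subsection{Self-supporting families contain only valid claims}

Let $\F$ be self-supporting. A \emph{plan} from $C$ is a finite sequence of
safe updates, weakenings and upgrades that stays within $\F$. To execute an
update $(a,o)$, the controller plays $a$ and updates its claim with the
observation it receives. If that observation is not $o$, it abandons the plan.
A \emph{loss} occurs when the label of the true state is weakened. The plan
\emph{succeeds} if it is completed and the final claim and true state form a
goal.

\begin{lemma}\label{lem:plan}
For every node $(C,s)$ of the progress graph and every $\tau>0$, there is a
plan from $C$ that succeeds from $s$ with some probability $q>0$, and whose
expected number of losses is at most $\tau q$ from each state of the class.
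\end{lemma}
\begin{proof}
We use induction on the distance to a goal. At a goal the empty plan works.
Otherwise consider the first edge of a shortest path, and take a plan for its
target with parameters $\tau'$ and $q'$. For an upgrade edge, prefix the upgrade
and take $\tau'=\tau$. For a step edge, prefix the update and take
$\tau'=\pi\tau$. Then $q\ge\pi q'$, and the expected number of losses is at
most $\tau'q'$.

For a pump edge, let $w$ be the word of the closed walk. Then
$M_w(\bar x,x)=0$. Put $\alpha=M_w(\bar x,\bar x)$, $\beta=M_w(x,x)$ and
$\lambda=M_w(x,\bar x)$. The walk has weight $\alpha/\beta$, and
\[
M_{w^n}(\bar x,\bar x)=\alpha^n,\qquad M_{w^n}(x,x)=\beta^n,\qquad
M_{w^n}(x,\bar x)=\lambda\sum_{j<n}\alpha^j\beta^{n-1-j}.
\]
Let $m_n=M_{w^n}(s,\bar x)$. For a strict pump, $\alpha>\beta$ and
$m_n=\alpha^n$. For a leaking pump, $\alpha\ge\beta$, $\lambda>0$ and
$m_n\ge\lambda\max(\alpha^{n-1},n\beta^{n-1})$. In both cases
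$\beta^n=o(m_n)$, and there is a constant $c$ with
$M_{w^n}(y,\bar x)\le c\,m_n$ for both states $y$ and all $n\ge1$.

Prefix the plan with $w^n$ and the weakening of $x$. Then $q\ge m_nq'$, and the
expected number of losses is at most $\beta^n+(\beta^n+c\,m_n)\tau'q'$. Choose
$\tau'=\tau/(2c)$, which fixes $q'$, and then choose $n$ large.
\end{proof}

\begin{lemma}\label{lem:sound}
Every claim of a self-supporting family is valid.
\end{lemma}
\begin{proof}
Fix $\eta>0$. The strategy maintains a claim in $\F$ and works in stages
$j=1,2,\dots$ Put $\tau_j=2^{-j-1}\eta$. For each node $(C,s)$ take the plan of
Lemma~\ref{lem:plan} for $\tau_j$, with success probability $q_j(C,s)$. Let
$q_j$ be the least of these probabilities.

Stage $j$ consists of $\lceil1/q_j\rceil$ \emph{attempts}. An attempt at the
claim $C$ executes at most one plan. For each active $s$, it chooses the plan
of $(C,s)$ with probability $q_j/(2q_j(C,s))$. It ends by playing one safe
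action and updating the claim, so that time advances.

Given the whole past, an attempt causes at most $\tau_jq_j$ losses in
expectation. Hence the expected total number of losses is at most
$\sum_j2\tau_j=\eta$. If the true state is active, the attempt succeeds with
probability at least $q_j/2$. These lower bounds have an infinite sum. So,
almost surely, a play whose true state is always active has infinitely many
successes.

Follow the label of the true state. Except at a loss, an active label stays
active and a number stays unchanged. Consider a play that is always active,
has finitely many losses, and has infinitely many successes. At the first
success after all losses, its label is an even number $k$. From then on all
priorities are at least $k$, and every success visits priority $k$. So the play
is in $\Parity$. If it has no loss and starts with a number $k$, it is in $E_k$.

With probability at least $1-\eta$ there is no loss, which gives the error
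bound. In the almost-sure mode even a loss leaves the state active, and the
number of losses is almost surely finite. So in that mode $\Parity$ holds almost
surely from active states.
\end{proof}

\subsection{The valid claims form a self-supporting family}

From now on both graphs are those of $\F=\Val$. Call a node $(C,s)$ of the
progress graph \emph{stable} if every node $(C',s')$ reachable from it has
$C'(s')=C(s)$. Nodes whose label is a number are stable, because numbers are
inherited along safe histories. The next lemma shows that a state can become
very unlikely only in the presence of a pump.

\begin{lemma}\label{lem:ratio}
There is a constant $B$ with the following property. Let $(C,s)$ be stable, let
$w$ be safe from $C$, let $C'=C\cdot w$, and let $(C',x)$ be a node of the pump
graph. If
\begin{equation}\label{eq:ratio}
M_w(s,\bar x)>B\sum_{y:\,C(y)=C'(x)}M_w(y,x),
\end{equation}
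then $(C'\weak x,\bar x)$ is reachable from $(C,s)$ in the progress graph.
\end{lemma}
\begin{proof}
Let the pump graph have $N$ nodes. Choose $\theta\in(0,1)$ at least as large as
the weight of every simple cycle of weight below $1$. Put
$B=\pi^{-N-2}\sum_{j\ge0}\theta^{j/N-1}$.

Let $n=|w|$, let $w_t$ be the prefix of length $t$, and let $C_t=C\cdot w_t$.
Put $\ell=C(s)$ and $\ell'=C'(x)$. Let $\mu_t$ be row $s$ of $M_{w_t}$, and let
$\nu_t$ be the sum of the rows $y$ with $C(y)=\ell'$. By stability, every state
in the support of $\mu_t$ has label $\ell$ in $C_t$.

\smallskip\noindent{\em The triangular suffix.}
By the definition of updates, there is a chain of predecessors
$x_0,\dots,x_n=x$ with $C_t(x_t)=\ell'$. Let $m$ be least such that $x_{t-1}$ is
the only predecessor of $x_t$ for all $t>m$. We claim that
\[
\pi\,\|\mu_m\|_1\le\nu_m(x_m).
\]
This is clear if $m=0$. If $m>0$, both states at time $m-1$ are predecessors of
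$x_m$. Hence $\mu_m(x_m)\ge\pi\|\mu_{m-1}\|_1\ge\pi\|\mu_m\|_1>0$. It follows
that $\ell=\ell'$, so $\nu_m\ge\mu_m$, and the claim holds.

After time $m$ no transition leads from $\bar x_{t-1}$ to $x_t$. So a path from
the support of $\mu_m$ to $\bar x_n$ follows the states $x_t$ for a while,
possibly not at all, and then follows the states $\bar x_t$. Let $T$ be the set
of times $t\ge m$ at which some such path is at $\bar x_t$ for the first time.
It is nonempty by~\eqref{eq:ratio}. Let $t_0=\min T$.

The nodes $(C_t,x_t)$ for $t_0\le t\le n$ form a walk $\omega$ in the pump
graph. Each $t\in T\setminus\{t_0\}$ is entered by a leaking edge of $\omega$.
Let $g_t$ be the weight of the part of $\omega$ from time $t$ on. Summing over
the paths and using the claim, we get
\begin{equation}\label{eq:sum}
\mu_n(\bar x)/\nu_n(x)\le\pi^{-2}\sum_{t\in T}g_t .
\end{equation}

\smallskip\noindent{\em Finding a cycle.}
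We show that the edges of $\omega$ contain a simple cycle such that either
(i)~its weight exceeds $1$, or (ii)~$|T|>1$ and the cycle has a leaking edge and
weight at least $1$. Suppose not, and let $t\in T$ be followed by $j$ further
elements of $T$. The part of $\omega$ from $t$ on has at least $j$ leaking
edges. Decompose it into simple cycles and one simple path. Each piece has at
most $N$ edges, so at least $j/N-1$ of the cycles leak. Edge weights are at most
$1/\pi$, and therefore $g_t\le\pi^{-N}\theta^{j/N-1}$. Then the right side
of~\eqref{eq:sum} is at most $B$, contrary to~\eqref{eq:ratio}.

\smallskip\noindent{\em Using the cycle.}
The cycle passes through $(C_t,x_t)$ for some $t\ge t_0$. We have
$\mu_t(\bar x_t)>0$, and if $|T|>1$ then also $\mu_t(x_t)>0$. So step edges
followed by a strict pump in case~(i), or by a leaking pump in case~(ii), lead
from $(C,s)$ to $(C_t\weak x_t,\bar x_t)$.

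The remaining actions of $w$ are still safe, because $\Val$ is downward closed.
For $u>t$, the only predecessor of $x_u$ is $x_{u-1}$, and $\bar x_u$ inherits
its label $\ell$ from $\bar x_{u-1}$. So step edges lead through the nodes
$(C_u\weak x_u,\bar x_u)$ to $(C'\weak x,\bar x)$.
\end{proof}

\begin{lemma}\label{lem:complete}
The family $\Val$ is self-supporting.
\end{lemma}
\begin{proof}
{\em Safe actions.}
Suppose that a pure strategy $\sigma$ $(\pi\eta_0)$-realizes $C$ and begins with
$a$. If $M_{a,o}(s,s')>0$, then $\err(\sigma[(a,o)],s',C(s))\le\eta_0$.
Almost-sure winning is also inherited by successors. The events $E_k$ are
disjoint and $\eta_0<1/2$, so $C\cdot(a,o)$ is defined, and $\sigma[(a,o)]$
$\eta_0$-realizes it. Hence $a$ is safe.

\smallskip\noindent{\em Following a play.}
Suppose that some node $(C,s)$ cannot reach a goal. If it can reach a node whose
label is a number, replace it by that node. So we may assume that $(C,s)$ is
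stable, with label $\ell$. Let $\sigma$ be a pure strategy that $\eta$-realizes
$C$, where $\eta\le\pi\eta_0$.

We follow a play from $s$ and update the claim at each step. At a history $h$
with current claim $D$, call a state $y$ \emph{alarming} if
$\err(\sigma[h],y,D(y))>\pi\eta_0$. While no state is alarming, the next action
is safe and the updated claim is $\eta_0$-realized, as shown above. In
particular, alarming states have tracked labels.

Cut the play into \emph{segments}, each ending as soon as some state is
alarming. Given the start of a segment, its end depends only on the history.
Suppose a segment starts at the node $(D_0,y_0)$, reads $w$, and ends with claim
$D$ and true state $y$. There are three cases.
\begin{enumerate}
\item[(a)] If $y$ is alarming, we stop.
\item[(b)] If only the other state $x$ is alarming, and
$M_w(y_0,y)\le B\sum_{z:\,D_0(z)=D(x)}M_w(z,x)$, we stop.
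\item[(c)] Otherwise we replace $D$ by $D\weak x$ and start a new segment. Now
no state is alarming, and $(D\weak x,y)$ is reachable from $(D_0,y_0)$ by
Lemma~\ref{lem:ratio}.
\end{enumerate}
Up to the stop, the claim and the true state form a node reachable from
$(C,s)$. In particular the true state has label $\ell$.

\smallskip\noindent{\em Plays that never stop.}
If $\ell$ is a number, such a play meets no goal and so is not in $E_\ell$.
Let $\ell=*$. A play in $\Parity$ has a suffix in some $E_k$. By L\'evy's law,
on almost every such play the true state $y$ eventually satisfies
$\err(\sigma[h],y,k)\le\eta_0$. If the play had not stopped by then,
$D[y\mapsto k]$ would be valid, and the upgrade edge would contradict stability.
In both cases the probability of never stopping is at most $\eta$.

\smallskip\noindent{\em Plays that stop.}
Put $\eta'=\eta/(\pi\eta_0)$. After a stop of type~(a), the play is outside
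$E_\ell$ with conditional probability above $\pi\eta_0$. So type~(a) has
probability at most $\eta'$.

Now consider the first segment and any state $z$ in the class of $C$. Sum
$M_w(z,x)$ over the possible words $w$ of that segment and the alarming states
$x$ whose label is $C(z)$. The same argument, applied from $z$, bounds this sum
by $\eta'$. So a stop of type~(b) in the first segment has probability at most
$2B\eta'$.

At the start of a later segment, only $y_0$ can have a tracked label. There the
inequality in~(b) implies $M_w(y_0,y)\le B\,M_w(y_0,x)$. The number
$M_w(y_0,x)$ is the conditional probability of a stop of type~(a) with the same
word $w$. So these stops have total probability at most $B\eta'$.

Altogether $1\le\eta+(1+3B)\eta'$, which is false for small $\eta$.
\end{proof}

\begin{theorem}\label{thm:qual}
For POMDPs of width at most two with parity objectives, almost-sure, positive
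and limit-sure winning under arbitrary strategies are decidable in polynomial
time. In either mode, the family $\Val$ is computable in polynomial time.
\end{theorem}
\begin{proof}
There are at most $|\Obs|(|S|+2)^2$ claims. Start with all of them. Repeatedly
delete a claim that has no safe action, or that has a node from which no goal is
reachable. Safe actions and edges are monotone in the family, so by
Lemma~\ref{lem:complete} no valid claim is deleted. By Lemma~\ref{lem:sound} the
process ends with $\Val$.

Pump edges are found in each strongly connected component of the pump graph.
The multiplicative Bellman--Ford algorithm tests for a cycle of weight above
$1$. If there is one, then all nodes of the component have a strict pump, and
they have a leaking pump iff the component has a leaking edge. If there is none,
the largest weights of walks between nodes are attained by simple paths. We
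compute them and try each leaking edge. All numbers are products of polynomially
many edge weights.

Let $C_s$ give the label $*$ to $s$ and $\bot$ to any other state of its class.
Then $G$ is almost-sure or limit-sure winning iff $C_{s_0}$ is valid in the
corresponding mode. It is positive winning iff $C_s$ is valid in the limit-sure
mode for some $s$ reachable from $s_0$. Indeed, given such an $s$, play the
actions of a path to $s$ and then $\frac12$-realize $C_s$. Conversely, if a pure
strategy $\sigma$ wins with positive probability, L\'evy's law gives a history
$h$ and a reachable state $s$ with $\err(\sigma[h],s,*)\le\eta_0$.
\end{proof}

\section{Quantitative Analysis for Width Two}\label{sec:quant}

We first solve optimal stopping problems, and then reduce parity and long-run
average objectives to them. The definitions in this section apply to any width.

\subsection{Stopping problems and certificates}

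A \emph{belief} is a probability distribution $b$ on one class, written as a
row vector. Its \emph{successors} under $a$ are the nonzero vectors $bM_{a,o}$,
normalized. A function $f$ on beliefs is extended by $f(tb)=tf(b)$ for $t\ge0$.
We call $f$ \emph{excessive} if
\[
f(b)\ge\sum_o f(bM_{a,o})\qquad\text{for all $b$ and $a$.}
\]
For a family $K$ of nonempty compact sets $K_o\subseteq[0,1]^{S_o}$ and a belief
$b$ on $S_o$, put $h_K(b)=\max_{\alpha\in K_o}b\cdot\alpha$. Such functions are
$1$-Lipschitz for the $\ell_1$ norm.

\para{Stopping problems.}
A \emph{payoff} is a family $R$ of nonempty finite sets $R_o$ of rational
vectors in $[0,1]^{S_o}$. The controller may stop at any time and choose
$\alpha\in R_o$ for the current observation $o$. It then receives $\alpha(s)$,
where $s$ is the true state. The best expected payoff within $n$ steps is given
by
\[
V_0=h_R,\qquad
V_{n+1}(b)=\max\Big(h_R(b),\ \max_a\sum_oV_n(bM_{a,o})\Big).
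\]
The $V_n$ increase to a $1$-Lipschitz function $V^R$. It is the least excessive
function above $h_R$.

\begin{definition}[Certificate]
A \emph{certificate} for $R$ is a family $K$ of polytopes with
$R_o\subseteq K_o\subseteq[0,1]^{S_o}$ and the following closure property. For
every action $a$ and every choice of vectors $\alpha^{o'}\in K_{o'}$, the
restriction of $\sum_{o'}M_{a,o'}\alpha^{o'}$ to each class $S_o$ lies in $K_o$.
\end{definition}

For a certificate $K$ the function $h_K$ is excessive, so $h_K\ge V^R$. The full
cubes form a certificate, and the intersection of two certificates is a
certificate.

\subsection{Completeness of certificates}

\begin{definition}[Finitely spanned POMDPs]
A POMDP is \emph{finitely spanned} if every nonempty compact set $X$ of beliefs
has a nonempty finite subset $P$ with the following property. Whenever $b\in P$
and all successors of $b$ under an action lie in $X$, these successors lie in
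the convex hull of $P$.
\end{definition}

\begin{lemma}\label{lem:span}
A POMDP is finitely spanned in each of the following cases:
\begin{enumerate}
\item every block has rank at most two, which holds in particular for width two;
\item it is posterior-deterministic, that is, every $M_{a,o}$ has at most one
positive entry per row.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The successors produced by one block lie on a closed line segment $I$. Let
$P$ consist of any one point of $X$ and, for each block, the two outermost
points of $X\cap I$ if this set is nonempty.

(2) Take $b_0\in X$ of least entropy. Let $P$ consist of the beliefs in $X$
whose positive entries are a permutation of those of $b_0$. Suppose that all
successors of $b\in P$ under $a$ lie in $X$. Let $Y$ be a state drawn from $b$,
and let $Y'$ and $Z$ be the next state and observation. Since $Y'$ is a function
of $(Y,Z)$, the choice of $b_0$ gives
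$H(Y)\le H(Y'\mid Z)\le H(Y\mid Z)\le H(Y)$. So $Z$ is independent of $Y$, and
given $Z$ the state $Y'$ determines $Y$. Hence the successors lie in $P$.
\end{proof}

\begin{lemma}\label{lem:cert}
In a finitely spanned POMDP, $V^R=\inf_Kh_K$, where $K$ ranges over the
certificates for $R$.
\end{lemma}
\begin{proof}
Write $V=V^R$ and $U=\inf_Kh_K$. Both are continuous, and $U\ge V$. Suppose that
the maximum $\Delta$ of $U-V$ over all beliefs is positive. Let $u$ be the
largest value of $U$ among the maximizers. The set
\[
X=\{b: U(b)=u,\ V(b)=u-\Delta\}
\]
is nonempty and compact.

For $b\in X$, call the pair $(b,a)$ \emph{tight} if $\sum_oU(bM_{a,o})\ge u$.
Since $V$ is excessive, a tight pair has $\sum_o(U-V)(bM_{a,o})\ge\Delta$. This
sum is an average over the successors, so every successor maximizes $U-V$.
Hence $U\le u$ at every successor, and tightness forces equality. Thus
\emph{all successors of a tight pair lie in $X$}.

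Take the finite set $P\subseteq X$ given by the definition. Choose
$\theta\in(0,\Delta]$ such that $\sum_oU(bM_{a,o})<u-\theta$ for all pairs with
$b\in P$ that are not tight. These inequalities involve finitely many beliefs.
By intersecting finitely many certificates we obtain a certificate $K$ with
\begin{equation}\label{eq:slack}
\sum_oh_K(bM_{a,o})\le u-\theta\qquad\text{for all these pairs.}
\end{equation}
Cut $K$ by finitely many half-spaces:
\[
K'_o=\{\alpha\in K_o: b\cdot\alpha\le u-\theta
\text{ for all $b\in P$ on the class $S_o$}\}.
\]
We show that $K'$ is a certificate. It contains $R$, because
$h_R(b)\le V(b)=u-\Delta$ for $b\in P$. Let $\alpha^o\in K'_o$ for all $o$, and
put $\alpha=\sum_oM_{a,o}\alpha^o$. The restrictions of $\alpha$ lie in $K$. For
$b\in P$ we have
\[
b\cdot\alpha=\sum_o(bM_{a,o})\cdot\alpha^o .
\]
If $(b,a)$ is not tight, this is at most $u-\theta$ by~\eqref{eq:slack}. If it
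is tight, each successor is a convex combination of points of $P$ on its class.
The term for $o$ is then at most $(u-\theta)\|bM_{a,o}\|_1$, and the sum is
again at most $u-\theta$.

So $K'$ is a certificate, and $u=U(b)\le h_{K'}(b)\le u-\theta$ for $b\in P$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:stop}
The value $V^R(s_0)$ is computable on finitely spanned POMDPs, uniformly in $R$.
\end{lemma}
\begin{proof}
For $n=1,2,\dots$ compute $V_n(s_0)$. Test whether there is a certificate $K$
with $h_K(s_0)<V_n(s_0)+\varepsilon$ whose polytopes are convex hulls of $n$
points. This is a first-order sentence over the reals. By Lemma~\ref{lem:cert}
the test eventually succeeds, and then
$V_n(s_0)\le V^R(s_0)<V_n(s_0)+\varepsilon$.
\end{proof}

\subsection{Parity and long-run average objectives to stopping problems}

Let $R^{\mathrm{par}}_o$ consist of the indicator vectors of those
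$U\subseteq S_o$ for which the claim with $*$ on $U$ and $\bot$ elsewhere is
valid in the limit-sure mode. Let $R^{\mathrm{fin}}_o$ consist of the indicator
vectors of those $U\subseteq S_o$ from all of whose states one finite-memory
strategy wins almost surely.

\begin{lemma}\label{lem:parity}
The parity value is $V^{R^{\mathrm{par}}}(s_0)$, and the finite-memory parity
value is $V^{R^{\mathrm{fin}}}(s_0)$.
\end{lemma}
\begin{proof}
Follow an optimal $n$-step stopping strategy. When it stops with the set $U$,
switch to a strategy that wins from $U$ with probability at least $1-\eta$,
with finite memory in the second case. This wins with probability at least
$V_n(s_0)-\eta$, which proves one inequality.

For the converse, let $\sigma$ be pure. At a history $h$ of length $n$, stop
with the set of states $y$ of the current class that satisfy
$\err(\sigma[h],y,*)\le\eta_0$, where $\eta_0$ is the constant of the limit-sure
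mode. This choice is allowed by $R^{\mathrm{par}}$. By L\'evy's law its expected
payoff tends to $\Prb^\sigma_{s_0}(\Parity)$ as $n$ grows.

If $\sigma$ has finite memory, stop at time $n$ with the set of states of the
current class from which $\sigma$, started in its current memory state, wins
almost surely. This choice is allowed by $R^{\mathrm{fin}}$. States and memory
form a finite Markov chain. Almost every play enters a recurrent class, where
the winning probability is $0$ or $1$. So the expected payoff again tends to
$\Prb^\sigma_{s_0}(\Parity)$.
\end{proof}

Let $v_n(b)$ be the optimal expected average of the first $n$ rewards from $b$,
and let $v(b)$ be the long-run average value. Listing the pure $n$-step
strategies gives a payoff $R^n$ with $v_n=h_{R^n}$.

\begin{lemma}\label{lem:avg}
We have $v(s_0)=\inf_nV^{R^n}(s_0)$.
\end{lemma}
\begin{proof}
Under any strategy, the expected average of any $n$ consecutive rewards is at
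most $V^{R^n}(s_0)$. Fatou's lemma then gives $v(s_0)\le V^{R^n}(s_0)$.

The functions $v_n$ are $1$-Lipschitz, so by Theorem~\ref{thm:known}(3) they
converge uniformly to $v$. Passing to the limit in
$(n+1)v_{n+1}(b)\ge n\sum_ov_n(bM_{a,o})$ shows that $v$ is excessive. Hence
$v+\|v_n-v\|_\infty$ is an excessive function above $h_{R^n}$, and it bounds
$V^{R^n}$ from above.
\end{proof}

\begin{theorem}\label{thm:quant}
\leavevmode
\begin{enumerate}
\item On POMDPs of width at most two, the parity value, the finite-memory parity
value and the long-run average value are computable. It is also decidable
whether the finite-memory parity value is $1$.
\item The finite-memory parity value, the reachability value and the long-run
average value are computable on all finitely spanned POMDPs.
\end{enumerate}
\end{theorem}
\begin{proof}
The payoff $R^{\mathrm{par}}$ is computable in width two by
Theorem~\ref{thm:qual}, and $R^{\mathrm{fin}}$ is computable in any width by
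Theorem~\ref{thm:known}(2). Lemmas~\ref{lem:span}, \ref{lem:stop}
and~\ref{lem:parity} then give the parity values. Finite memory suffices to
approach the reachability value.

For the long-run average, Lemmas~\ref{lem:stop} and~\ref{lem:avg} give upper
bounds that converge to the value. Evaluating all pure finite-memory strategies
in turn gives lower bounds that converge to it, by Theorem~\ref{thm:known}(3).
We stop when the two bounds are within $\varepsilon$.

Finally, add observable absorbing states $\win$ and $\lose$, and one action for
each set $U$ allowed by $R^{\mathrm{fin}}$. This action sends $U$ to $\win$ and
all other original states to $\lose$. The width is unchanged, and the value of
reaching $\win$ is $V^{R^{\mathrm{fin}}}(s_0)$. Theorem~\ref{thm:qual} decides
whether it is $1$.
\end{proof}

\section{Undecidability for Width Three}\label{sec:undec}

We reduce from the halting problem. We build a POMDP with a potential function
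$\Phi$ that the controller can increase iff a given machine halts. We then show
that $\Phi$ governs the odds of winning.

\subsection{Construction of the POMDP}

\para{The machine.}
Fix a two-counter machine with initial state $q_0$ and halting state $q_h$.
Following~\cite{Min67}, encode the counter values $m,n$ after $t$ steps by
$x=2^m3^n25^t$. Initially $x=1$. The residue $j=x\bmod6$ determines which
counters are zero. So a step has the form
\[
(q,x)\mapsto\big(\mathrm{next}(q,j),\ \rho(q,j)\,x\big),\qquad
\rho(q,j)\in\{25,\ 50,\ 75,\ 25/2,\ 25/3\},
\]
where $25/2$ occurs only if $2\mid j$, and $25/3$ only if $3\mid j$. Thus
$\rho(q,j)\ge4$, and both $j\rho(q,j)$ and $6\rho(q,j)$ are integers.

\para{States and mass vectors.}
Fix a rational $\kappa\in(0,1)$. The POMDP has observable states $s_0$, $\win$
and $\lose$. Every other observation is a \emph{location}, with three states.
A \emph{round} lasts from $s_0$ until the next visit to $s_0$, $\win$ or
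$\lose$. Under a pure strategy, each history within a round has a \emph{mass
vector} $(g,r_1,r_2)$. It lists the probabilities of seeing this history and
being in each of the three states.

We describe actions by their linear effect on the mass vector. All probability
that is not assigned goes to $s_0$, and an action not listed at a location also
leads to $s_0$. There are two basic operations.
\begin{itemize}
\item $\mathrm{move}(d,e)$ multiplies the three masses by $c^2$, $c^3\,2^d3^e$
and $c^3\,2^{-d}3^{-e}$. Here $c\in(0,1)$ is a fixed rational, small enough that
these factors are at most $1$ for the finitely many pairs $(d,e)$ used below.
\item $\mathrm{mix}$ replaces both $r_1$ and $r_2$ by $(r_1+r_2)/2$.
\end{itemize}
We use the coordinates
\[
\Phi=\frac{g^3}{r_1r_2},\qquad z=\sqrt{r_1/r_2},\qquad
\vartheta=\frac{g}{\sqrt{r_1r_2}} .
\]
The operation $\mathrm{move}(d,e)$ preserves $\Phi$, multiplies $z$ by $2^d3^e$
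and divides $\vartheta$ by $c$. The operation $\mathrm{mix}$ sets $z$ to $1$ and
multiplies $\Phi$ by
\[
\psi(z)=\frac{4z^2}{(1+z^2)^2}=1-\Big(\frac{z^2-1}{z^2+1}\Big)^2\le1 .
\]
A \emph{coin} chooses the next location independently of the hidden state. It
splits $\Phi$ in proportion to its probabilities and preserves $z$ and
$\vartheta$.

We call the exponents of $2$ and $3$ in $z$ \emph{register~1} and
\emph{register~2}. They may become negative. Each change of registers below is
a single $\mathrm{move}$.

\para{Transitions.}
From $s_0$ every action leads to the location $\loc{init}$, with mass vector
$(\frac13,\frac13,\frac13)$. Below, $i\in\{1,2\}$, $j\in\{0,\dots,5\}$ and
$q\ne q_h$. The location stays the same unless a new one is named.
\begin{enumerate}
\item At $\loc{init}$, action $\act{tick}$ multiplies the masses by $\frac12$,
$1$ and $\frac18$. Action $\act{start}$ sends the mass $r_2$ to $\lose$ and goes
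to $\loc{home}$ with the vector $(g,r_1/2,r_1/2)$.
\item At $\loc{home}$, action $\act{idle}$ applies $\mathrm{move}(0,0)$. Action
$\act{cash}$ sends $\kappa g$ to $\win$ and $r_1+r_2$ to $\lose$. Action
$\act{try}$ adds $1$ to register~1 and goes to $(q_0,1)$.
\item At $(q,i)$, action $j$ subtracts $j$ from register $i$, adds $j\rho(q,j)$
to the other register, and goes to $(q,i,j)$.
\item At $(q,i,j)$, action $\act{loop}$ subtracts $6$ from register $i$ and adds
$6\rho(q,j)$ to the other register. Action $\act{zero}$ tosses a fair coin
between $(\mathrm{next}(q,j),3-i)$ and $\loc{audit}_{3-i}$.
\item At $\loc{audit}_i$, two actions add $1$ and $-1$ to register $i$. Action
$\act{done}$ applies $\mathrm{mix}$ and goes to $\loc{home}$.
\item At $(q_h,i)$, action $\act{down}$ subtracts $1$ from register $i$. A coin
then keeps the location with probability $9^{-4}$ and otherwise goes to
$\loc{audit}_i$. Action $\act{finish}$ applies $\mathrm{mix}$, multiplies $r_1$
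and $r_2$ by $99/100$, and goes to $\loc{home}$.
\end{enumerate}
At $\loc{home}$ we always have $z=1$. Action $\act{zero}$ asserts that register
$i$ is zero. In the audit that may follow, only the other register can be
changed, so $z$ can be restored to $1$ iff the assertion was true.

\subsection{Correctness of the reduction}

A \emph{trial} starts with $\act{try}$ and lasts until the return to
$\loc{home}$. Under a pure strategy it is a tree that branches at the coins. Its
\emph{gain} is the sum of $\Phi$ over the branches that return to $\loc{home}$,
divided by the initial $\Phi$.

\begin{lemma}\label{lem:audit}
If $z=2^d3^e$, and one of the integers $d,e$ equals $v\ne0$, then
$1-\psi(z)\ge9^{-|v|}/4$.
\end{lemma}
\begin{proof}
If $z\notin(\frac12,2)$, then $1-\psi(z)\ge9/25$. Otherwise $d$ and $e$ have
opposite signs. Write $z=a/b$ in lowest terms. One of $a,b$ is $2^{|v|}$ or
$3^{|v|}$, so $\max(a,b)\le2\cdot3^{|v|}$. Since $a\ne b$,
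\[
\sqrt{1-\psi(z)}=\frac{|a^2-b^2|}{a^2+b^2}\ge\frac{a+b}{a^2+b^2}
\ge\frac1{\max(a,b)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trial}
If the machine halts, then some finite trial has gain greater than $1$.
Otherwise every trial has gain at most $1$.
\end{lemma}
\begin{proof}
Let the \emph{weight} of a branch be the product of its coin probabilities. The
weights sum to at most $1$. A branch that ends with $\act{done}$ contributes its
weight times $\psi(z)$ to the gain. At most one branch avoids all audits and
ends with $\act{finish}$. Its contribution has the further factor $(100/99)^2$,
which lies strictly between $1$ and $1+\frac1{36}$.

\smallskip\noindent{\em The machine halts.}
Simulate it faithfully. At $(q,i)$, register $i$ holds $x$ and the other
register holds $0$. Play $j=x\bmod6$, loop until register $i$ is zero, and play
$\act{zero}$. At $(q_h,i)$, count down to zero and finish. In every audit, bring
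the adjustable register to zero and play $\act{done}$. The tree is finite, and
$z=1$ at every $\mathrm{mix}$. So the gain exceeds $1$.

\smallskip\noindent{\em The machine does not halt.}
We may assume that some branch plays $\act{finish}$ with $z<2$. Otherwise no
branch contributes more than its weight, since $\psi(z)\le16/25$ for $z\ge2$.
Suppose this branch plays $\act{zero}$ $J$ times and $\act{down}$ $n$ times. Its
contribution exceeds its weight by at most $2^{-J}9^{-4n}/36$.

Let $T$ be the total amount added to the registers on this branch. Before it
reaches $q_h$, the total amount subtracted is at most $T/4$. So until then both
registers have absolute value at most $T$, and on arrival
$z\ge2^T3^{-T/4}\ge2^{T/2}$. Each $\act{down}$ divides $z$ by less than $4$.
Hence $2^{T/2-2n}<2$, which gives $T\le4n+1$.

If all assertions on the branch were true, then by induction each chosen $j$
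would be the true residue, and the branch would follow a halting run. So some
$\act{zero}$ is played when its register holds a value $v$ with
$1\le|v|\le4n+1$. The audit branch that starts there has weight at least
$2^{-J}$. It either contributes nothing, or applies $\mathrm{mix}$ while that
register still holds $v$. By Lemma~\ref{lem:audit}, its contribution falls short
of its weight by at least $2^{-J}9^{-4n-1}/4=2^{-J}9^{-4n}/36$. This cancels the
excess.
\end{proof}

\begin{lemma}\label{lem:round}
Let $W$ and $L$ be the probabilities that a round ends in $\win$ and in $\lose$.
\begin{enumerate}
\item If the machine does not halt, then $W\le\kappa L$ under every strategy.
\item If the machine halts, then for every $\varepsilon>0$ some pure strategy
ends the round within a bounded number of steps and has $W>0$ and
$L\le\varepsilon W$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:known}(1) it suffices to consider pure strategies. If
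$\act{start}$ is never played, then $W=0$. Suppose it is played after $N$ ticks.
The mass vector at $\loc{home}$ is then $(2^{-N}/3,\frac16,\frac16)$. It has
$\vartheta=2^{1-N}$ and potential $\Phi_0=\frac43\,8^{-N}$. The mass already
sent to $\lose$ is $8^{-N}/3=\Phi_0/4$; this is the advance payment. With sums
taken over the histories at which $\act{cash}$ is played,
\[
W=\kappa\sum g,\qquad L=\Phi_0/4+\sum(r_1+r_2).
\]

(1) Idling preserves $\Phi$, and trials have gain at most $1$. By induction on
the number of visits to $\loc{home}$, we get $\sum\Phi\le\Phi_0$. The inequality
of arithmetic and geometric means gives $g\le r_1+r_2+\Phi/27$. Therefore
$\sum g\le\sum(r_1+r_2)+\Phi_0/27\le L$.

(2) Take a finite trial with gain $\Gamma>1$. Each of its branches multiplies
$\vartheta$ by at most some constant $\Lambda$. Given $H\ge1$ and $m$, choose
$N$ with $2^{1-N}\Lambda^m\le H$. Play $N$ ticks, $\act{start}$, and $m$ trials
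in succession. Then idle until $\vartheta\ge H$, and play $\act{cash}$.

At that point $H\le\vartheta\le H/c$, $r_1=r_2=g/\vartheta$ and
$\Phi=g\vartheta^2$. Since $\sum\Phi=\Gamma^m\Phi_0$, we have
$\sum g\ge(c/H)^2\,\Gamma^m\Phi_0$. Hence
\[
L\le\Big(\frac{H^2}{4c^2\,\Gamma^m}+\frac2H\Big)\frac W\kappa .
\]
Choose $H$ large, and then $m$ large.
\end{proof}

\begin{theorem}\label{thm:undec}
For POMDPs of width three the following hold.
\begin{enumerate}
\item For every rational $\kappa\in(0,1)$, it is undecidable whether the value
of reaching an observable absorbing state is $1$ or at most $\kappa$, given that
one of the two holds. Hence limit-sure winning is undecidable, with finite or
infinite memory. None of the three values of Theorem~\ref{thm:quant}(1) can be
approximated within any fixed error below $1/2$.
\item Almost-sure winning and positive winning are undecidable for parity
objectives with three priorities that depend only on the observation.
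\end{enumerate}
\end{theorem}
\begin{proof}
(1) Make $\win$ and $\lose$ absorbing. If the machine halts, repeating the round
of Lemma~\ref{lem:round}(2) is a finite-memory strategy. It reaches $\win$ with
probability $W/(W+L)\ge1/(1+\varepsilon)$. If the machine does not halt, summing
Lemma~\ref{lem:round}(1) over the rounds shows that every strategy reaches
$\win$ with probability at most $\kappa$. To obtain the other values, give
$\win$ priority $0$ and reward $1$, and give all other states priority $1$ and
reward $0$.

(2) Let $\win$ and $\lose$ return to $s_0$, with the priorities of
Example~\ref{ex}. Suppose that the machine halts. For $k=1,2,\dots$ in turn,
repeat a round with $W>0$ and $L\le2^{-k}W$ until $\win$ or $\lose$ is visited.
Almost surely every phase ends, and only finitely many end in $\lose$. So this
strategy wins almost surely.

Suppose that the machine does not halt. In every round, the conditional
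probability of $\lose$ is at least that of $\win$. By the conditional
Borel--Cantelli lemma, almost every play that visits $\win$ infinitely often
also visits $\lose$ infinitely often. So every strategy wins with
probability $0$.
\end{proof}

\begin{remark}
Every block of the POMDP above has rank at most two or has at most one positive
entry per row. So the two conditions of Lemma~\ref{lem:span} cannot be mixed
within one POMDP without losing computability.
\end{remark}

\begin{remark}
Theorem~\ref{thm:quant} gives no bound on the running time, and it does not
decide whether a value is exactly equal to a given threshold in $(0,1)$.
Theorem~\ref{thm:undec}(2) uses three priorities, and we do not settle
almost-sure winning for coB\"uchi objectives in width three.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ACL26} A.~Asadi, K.~Chatterjee, D.~Lurie. The complexity of
approximating the value in revealing POMDPs with long-run average objectives.
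arXiv:2609.01099, 2026.
\bibitem{ACLS25} A.~Asadi, K.~Chatterjee, D.~Lurie, R.~Saona. Revealing POMDPs:
qualitative and quantitative analysis for parity objectives. arXiv:2511.13134,
2025.
\bibitem{BGB12} C.~Baier, M.~Gr\"o\ss er, N.~Bertrand. Probabilistic
$\omega$-automata. \emph{J.~ACM} 59(1), 2012.
\bibitem{Rev25} M.~Belly, N.~Fijalkow, H.~Gimbert, F.~Horn, G.~A.~P\'erez,
P.~Vandenhove. Revelations: a decidable class of POMDPs with omega-regular
objectives. \emph{AAAI}, 2025.
\bibitem{CCT} K.~Chatterjee, M.~Chmel\'ik, M.~Tracol. What is decidable about
partially observable Markov decision processes with $\omega$-regular objectives.
\emph{J.~Comput.\ Syst.\ Sci.} 82(5), 2016. arXiv:1309.2802.
\bibitem{CDGH10} K.~Chatterjee, L.~Doyen, H.~Gimbert, T.~A.~Henzinger.
Randomness for free. \emph{MFCS}, 2010.
\bibitem{CDRS25} K.~Chatterjee, L.~Doyen, J.-F.~Raskin, O.~Sankur. The value
problem for multiple-environment MDPs with parity objective. \emph{ICALP}, 2025.
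\bibitem{CSZ22} K.~Chatterjee, R.~Saona, B.~Ziliotto. Finite-memory strategies
in POMDPs with long-run average objectives. \emph{Math.\ Oper.\ Res.} 47(1),
2022.
\bibitem{CL89} A.~Condon, R.~J.~Lipton. On the complexity of space bounded
interactive proofs. \emph{FOCS}, 1989.
\bibitem{FGKPV26} N.~Fijalkow, A.~Ghosh, R.~Kniazev, G.~A.~P\'erez,
P.~Vandenhove. Approximating the reachability value of posterior-deterministic
POMDPs. arXiv:2602.07473, 2026.
\bibitem{FGKO15} N.~Fijalkow, H.~Gimbert, E.~Kelmendi, Y.~Oualhadj. Deciding the
value 1 problem for probabilistic leaktight automata. \emph{Log.\ Methods
Comput.\ Sci.} 11(2), 2015.
\bibitem{Fre81} R.~Freivalds. Probabilistic two-way machines. \emph{MFCS}, 1981.
\bibitem{GO10} H.~Gimbert, Y.~Oualhadj. Probabilistic automata on finite words:
decidable and undecidable problems. \emph{ICALP}, 2010.
\bibitem{KKKW18} E.~Kelmendi, J.~Kr\"amer, J.~K\v ret\'insk\'y, M.~Weininger.
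Value iteration for simple stochastic games: stopping criterion and learning
algorithm. \emph{CAV}, 2018.
\bibitem{MHC03} O.~Madani, S.~Hanks, A.~Condon. On the undecidability of
probabilistic planning and related stochastic optimization problems.
\emph{Artif.\ Intell.} 147, 2003.
\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.
\bibitem{OPHL10} S.~C.~W.~Ong, S.~W.~Png, D.~Hsu, W.~S.~Lee. Planning under
uncertainty for robotic tasks with mixed observability. \emph{Int.\ J.\ Robotics
Res.} 29(8), 2010.
\bibitem{RS14} J.-F.~Raskin, O.~Sankur. Multiple-environment Markov decision
processes. \emph{FSTTCS}, 2014.
\bibitem{RSV02} D.~Rosenberg, E.~Solan, N.~Vieille. Blackwell optimality in
Markov decision processes with partial observation. \emph{Ann.\ Statist.} 30(4),
2002.
\bibitem{Rote} G.~Rote. Probabilistic finite automaton emptiness is undecidable
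for a fixed automaton. arXiv:2412.05198, 2024.
\bibitem{SS73} R.~D.~Smallwood, E.~J.~Sondik. The optimal control of partially
observable Markov processes over a finite horizon. \emph{Oper.\ Res.} 21(5),
1973.
\bibitem{Tar51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and
Geometry}. University of California Press, 1951.
\bibitem{VZ16} X.~Venel, B.~Ziliotto. Strong uniform value in gambling houses
and partially observable Markov decision processes. \emph{SIAM J.\ Control
Optim.} 54(4), 2016.
\end{thebibliography}

\end{document}
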